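\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem 4.2}
\newcommand{\bb}{\mathbf b}
\newcommand{\BB}{\mathbf B}
\newcommand{\te}{\tilde e}
\begin{document}

\title[The basis theorem for algebras of layered graphs]{A short proof of the basis theorem for algebras associated to layered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelfand, Retakh, Serconek and Wilson constructed a linear basis for the algebra $A(\Gamma)$ of a layered graph $\Gamma$. We give a short, self-contained proof of their theorem. We map $A(\Gamma)$ to the algebra generated by the vertices of $\Gamma$, with a relation $v^2=vu$ for each edge $v\to u$, and then count words.
\end{abstract}

\maketitle

\section{Introduction}

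A polynomial over a noncommutative ring can split into linear factors in many ways. For a polynomial of degree $n$ with $n$ generic right roots, Gelfand and Retakh \cite{GR} obtained one factorization for each ordering of the roots. The relations among the factors define the algebra $Q_n$ of \cite{GRW}.

Gelfand, Retakh, Serconek and Wilson \cite{GRSW} generalized $Q_n$ by attaching an algebra $A(\Gamma)$ to every layered graph $\Gamma$. Its generators are the edges of $\Gamma$, and its relations say that the product
\[
P_\pi(t)=(1-te_1)(1-te_2)\cdots(1-te_m)
\]
along a path $\pi=(e_1,\dots,e_m)$ depends only on the endpoints of $\pi$. The Hasse graph of the subsets of $\{1,\dots,n\}$ gives $Q_n$.

The main result of \cite{GRSW}, Theorem 4.3 there, is a basis for $A(\Gamma)$ when $\Gamma$ has a single minimal vertex $*$. For a vertex $v$ of level $|v|$, let $\te(v,k)\in A(\Gamma)$ be the coefficient of $(-t)^k$ in the product along a path from $v$ to $*$. Let $\BB(\Gamma)$ consist of the sequences
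\[
\bb=((v_1,k_1),\dots,(v_r,k_r)),\qquad r\ge 0,\quad 1\le k_i\le |v_i|,
\]
such that for no $i<r$ is there a path of length $k_i$ from $v_i$ to $v_{i+1}$. Put $\te(\bb)=\te(v_1,k_1)\cdots\te(v_r,k_r)$.

\begin{maintheorem}
Let $\Gamma$ be a layered graph, finite or infinite, whose only minimal vertex is $*$, of level $0$. Over any field, the elements $\te(\bb)$, $\bb\in\BB(\Gamma)$, form a basis of $A(\Gamma)$.
\end{maintheorem}

The difficulty lies in linear independence. In \cite{GRSW} the edges are made to act on the span of $\BB(\Gamma)$ by a recursive formula with correction terms. A long simultaneous induction then computes the action and shows that it respects the relations. As far as we know, this has remained the only proof. Retakh and Wilson \cite{RW} shortened the spanning argument and extended the theorem to graphs with longer edges, but they deduce independence from \cite{GRSW}. The papers \cite{RSW2,Sh,D} quote the theorem. Piontkovski \cite{Pi} recovers a basis of $Q_n$ from a Gr\"obner basis of $\operatorname{gr}Q_n$, taking the presentation of $\operatorname{gr}Q_n$ from \cite{GGRSW} as known.

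Our proof replaces the recursive construction by one observation:
\[
x(x-y)=0\quad\Longrightarrow\quad 1-t(x-y)=(1+tx)^{-1}(1+ty).
\]
Let $C(\Gamma)$ have a generator $x_v$ for each vertex and a relation $x_v^2=x_vx_u$ for each edge $v\to u$. If each edge $v\to u$ is sent to $x_v-x_u$, then $P_\pi(t)$ telescopes, so $A(\Gamma)$ maps to $C(\Gamma)$. The relations of $C(\Gamma)$ merely identify words, so no correction terms arise and independent words are easy to exhibit. Counting them shows that $A(\Gamma)$ is too large to admit a linear relation among the $\te(\bb)$.

Several ingredients come from earlier work. The spanning argument in Section 2 is a version of those in \cite{GRSW} and \cite[\S2]{RW}. Edges are written as differences of vertices in \cite{RSW1} (see also \cite{D}), with $*$ sent to $0$, whereas we keep $x_*$ as a generator. The relations of $C(\Gamma)$ resemble the relations $v(u-u')=0$, for edges $v\to u$ and $v\to u'$, that hold in $\operatorname{gr}A(\Gamma)$ \cite{GGRSW,RSW1}. Proving independence by an action on words is van der Waerden's device \cite{W}, which also underlies \cite{GRSW}. The recursion \eqref{eq:g} is from \cite{RSW2}. All that we use is proved below.

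\section{The layered graph $\Gamma$}

Throughout, $\Gamma=(V,E)$ is a directed graph whose vertex set is a disjoint union $V_0\cup\dots\cup V_n$, and every edge goes from some $V_i$ to $V_{i-1}$. Multiple edges are allowed, and $V$ and $E$ may be infinite. A vertex $v\in V_i$ has \emph{level} $|v|=i$, and an edge $e\colon v\to u$ has level $|e|=|v|$.

We assume that $V_0=\{*\}$ and that some edge leaves each vertex $v$ of $V_+=V\setminus\{*\}$. Choose one such edge $e_v$, and let $\pi_v$ be the path from $v$ to $*$ along chosen edges.

Write $u<v$ if a path of positive length leads from $v$ to $u$. Put $d(v,u)=|v|-|u|$ if $u\le v$, and $d(v,u)=\infty$ otherwise. Thus every path from $v$ to $u$ has length $d(v,u)$, and
\begin{equation}\label{eq:d}
d(z,u)\le d(z,v)+1\quad\text{for every vertex $z$ and every edge $v\to u$.}
\end{equation}

A \emph{pair} is a symbol $(v,k)$ with $v\in V_+$ and $1\le k\le|v|$. Write $(v,k)\models(u,l)$ if $d(v,u)=k$. Then $\BB(\Gamma)$ is the set of finite sequences of pairs in which no term is related by $\models$ to the next.\footnote{We take the relation $\models$ from Section 3 of \cite{GRSW} and the range $k\ge1$ from its introduction. This is how the theorem is restated in \cite{RSW2,RW}.} The \emph{degree} and \emph{level} of any sequence of pairs $\bb=((v_1,k_1),\dots,(v_r,k_r))$ are
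\[
\deg\bb=\sum_i k_i,\qquad
|\bb|=\sum_i\bigl(|v_i|+(|v_i|-1)+\dots+(|v_i|-k_i+1)\bigr).
\]

\section{The filtered algebra $A(\Gamma)$}

Fix a field $F$, and let $T(S)$ be the free associative $F$-algebra on a set $S$. For a path $\pi=(e_1,\dots,e_m)$, the coefficient of $(-t)^k$ in $P_\pi(t)\in T(E)[t]$ is
\begin{equation}\label{eq:e}
e(\pi,k)=\sum_{i_1<\dots<i_k}e_{i_1}\cdots e_{i_k}.
\end{equation}
The algebra $A=A(\Gamma)$ is the quotient of $T(E)$ by the relations $e(\pi,k)=e(\pi',k)$, for all $k$ and all paths $\pi,\pi'$ with the same endpoints. A tilde denotes the image in $A$. In particular $\te(v,k)=\te(\pi_v,k)$. For any sequence of pairs $\bb$, define $\te(\bb)$ as in the introduction.

The relations are homogeneous, so $A=\bigoplus_m A_{[m]}$ is graded by the length of monomials, and $\te(\bb)\in A_{[\deg\bb]}$. The \emph{level} of a monomial $e_1\cdots e_m$ is $|e_1|+\dots+|e_m|$. Let $A_i$ be the span of the images of the monomials of level at most $i$. Then $A_iA_j\subseteq A_{i+j}$ and $A_{-1}=0$.

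\begin{lemma}\label{lem:top}
If $(e_1,\dots,e_k)$ is any path starting at $v$, and $i=|e_1|+\dots+|e_k|$, then $\te(v,k)\equiv\te_1\cdots\te_k \pmod{A_{i-1}}$.
\end{lemma}

\begin{proof}
Extend the path to a path $\pi$ ending at $*$, so that $\te(v,k)=\te(\pi,k)$. Levels strictly decrease along $\pi$, so every term of \eqref{eq:e} other than $e_1\cdots e_k$ has level less than $i$.
\end{proof}

\begin{corollary}\label{cor:span}
The elements $\te(\bb)$ with $\bb\in\BB(\Gamma)$ and $|\bb|\le i$ span $A_i$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:top} these elements lie in $A_i$. By the same lemma, a monomial $\te_1\cdots\te_m$ of level $i$ is congruent modulo $A_{i-1}$ to $\te(\bb)$, where $\bb=((v_1,1),\dots,(v_m,1))$ and $e_j$ starts at $v_j$.

Suppose that a sequence $\bb$ of level $i$ has consecutive terms $(v,k)\models(u,l)$. Apply Lemma \ref{lem:top} to a path from $v$ to $u$, to a path of length $l$ starting at $u$, and to their concatenation. It shows that replacing the two terms by $(v,k+l)$, which preserves $|\bb|$, does not change $\te(\bb)$ modulo $A_{i-1}$. Each replacement shortens the sequence, so we eventually reach $\BB(\Gamma)$. Induction on $i$ finishes the proof.
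\end{proof}

\section{The algebra $C(\Gamma)$}

Let $C=C(\Gamma)$ be the quotient of $T(V)$ by the relations
\[
v^2=vu\qquad\text{for all edges } v\to u.
\]
Write $x_w$ for the image in $C$ of a word $w$ in the alphabet $V$. The algebra $C=\bigoplus_m C_{[m]}$ is graded by the length of words.

\begin{lemma}\label{lem:hom}
There is a homomorphism of graded algebras $\varphi\colon A\to C$ with $\varphi(\te)=x_v-x_u$ for every edge $e\colon v\to u$.
\end{lemma}

\begin{proof}
For an edge $v\to u$ we have $x_v(x_v-x_u)=0$, and hence
\[
(1+tx_v)\bigl(1-t(x_v-x_u)\bigr)=1+tx_u .
\]
So if $\pi$ is a path from $y$ to $z$, the substitution takes $P_\pi(t)$ to $(1+tx_y)^{-1}(1+tx_z)$ in $C[[t]]$. This depends only on $y$ and $z$.
\end{proof}

\begin{lemma}\label{lem:onto}
$C_{[m]}=\sum_{j=0}^m\varphi(A_{[j]})\,x_*^{m-j}$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Call the right side $L_m$. Since $1\in L_0$, it suffices to show that $x_yL_m\subseteq L_{m+1}$ for every $y\in V$. Summing along paths to $*$ shows that $\varphi(A_{[1]})$ contains every $x_y-x_*$, and hence every difference $x_y-x_v$. The identity
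\[
x_y\,x_*^m=(x_y-x_*)\,x_*^m+x_*^{m+1}
\]
now handles the summand $j=0$. The summands $j\ge1$ are handled by
\[
x_y\,\varphi(\te)=(x_y-x_v)\,\varphi(\te)\qquad\text{for } e\colon v\to u,
\]
which holds because $x_v\varphi(\te)=0$.
\end{proof}

Call a word in the alphabet $V$ \emph{reduced} if it has no block of consecutive letters of the form $v^{d(v,u)}u$ with $u<v$.

\begin{lemma}\label{lem:red}
The elements $x_w$, for $w$ reduced, are linearly independent.
\end{lemma}

\begin{proof}
Let each $v\in V$ act on the right of the vector space $T(V)$ by the following rule on words:
\[
w\cdot v=
\begin{cases}
wy&\text{if $w$ ends in $y^k$ with $y\in V$, $k\ge1$ and $d(y,v)\le k$,}\\
wv&\text{otherwise.}
\end{cases}
\]
There is no ambiguity, since $y$ must be the last letter of $w$. The word $w\cdot v$ always ends in a power $z^l$ with $d(z,v)<l$, namely $y^{k+1}$ in the first case and $v^1$ in the second. If $v\to u$ is an edge, then $d(z,u)\le l$ by \eqref{eq:d}. So both $v$ and $u$ act on $w\cdot v$ by appending $z$. Thus $(w\cdot v)\cdot v=(w\cdot v)\cdot u$, and $T(V)$ is a right $C$-module.

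If $w\cdot v\ne wv$, then $w$ ends in some $y^k$ with $1\le d(y,v)\le k$, so $wv$ is not reduced. By induction on length, $1\cdot x_w=w$ for every reduced word $w$, and the lemma follows.
\end{proof}

\section{Independence Theorem}

\begin{lemma}\label{lem:count}
If $\Gamma$ is finite, the number of reduced words of length $m$ equals the number of $\bb\in\BB(\Gamma)$ with $\deg\bb\le m$.
\end{lemma}

\begin{proof}
Let $g=\sum_{\bb\in\BB(\Gamma)}t^{\deg\bb}$, and let $h\in\mathbb Z[[t]]$ count the reduced words by length. We must show that $g=(1-t)h$. Let $g_v$ and $h_v$ be the contributions of the sequences and words whose first vertex is $v$.

Placing a pair $(v,k)$ in front of $\bb\in\BB(\Gamma)$ gives an element of $\BB(\Gamma)$, except when $\bb$ begins with a vertex $u<v$ and $k=d(v,u)$. Hence
\begin{equation}\label{eq:g}
\begin{gathered}
(t+\dots+t^{|v|})\,g=g_v+\sum_{*<u<v}t^{d(v,u)}g_u\quad(v\in V_+),\\
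g=1+\sum_{v\in V_+}g_v .
\end{gathered}
\end{equation}
These equations determine the coefficients of all the $g_v$ and of $g$, by induction on the degree.

Likewise, placing a letter $v$ in front of a reduced word gives either a reduced word or a word $v^{d(v,u)}w$, where $w$ is reduced and begins with a vertex $u<v$. Every word of the second kind occurs, since $v^{d(v,u)-1}w$ is reduced. Hence
\begin{equation}\label{eq:h}
\begin{gathered}
t\,h=h_v+\sum_{u<v}t^{d(v,u)}h_u\quad(v\in V),\\
h=1+\sum_{v\in V}h_v .
\end{gathered}
\end{equation}
Taking $v=*$ gives $h_*=th$. In the other equations, move the terms containing $h_*$ to the left. The left sides become
\[
(t-t^{|v|+1})h=(t+\dots+t^{|v|})(1-t)h\qquad\text{and}\qquad(1-t)h .
\]
So $(1-t)h$ and the $h_v$, $v\in V_+$, solve \eqref{eq:g}, and therefore $g=(1-t)h$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a layered graph, finite or infinite, whose only minimal vertex is $*$, of level $0$. Over any field, the elements $\te(\bb)$, $\bb\in\BB(\Gamma)$, form a basis of $A(\Gamma)$.
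\end{theorem}

\begin{proof}
These elements span $A$ by Corollary \ref{cor:span}. Suppose first that $\Gamma$ is finite, and let $N_m$ be the common number in Lemma \ref{lem:count}. By Lemmas \ref{lem:red} and \ref{lem:onto},
\begin{equation}\label{eq:dim}
N_m\le\dim C_{[m]}\le\dim\bigl(A_{[0]}\oplus\dots\oplus A_{[m]}\bigr).
\end{equation}
The space on the right is spanned by the $N_m$ elements $\te(\bb)$ with $\bb\in\BB(\Gamma)$ and $\deg\bb\le m$. So these elements are linearly independent, for every $m$.

For arbitrary $\Gamma$, a linear relation among the $\te(\bb)$ follows from finitely many defining relations of $A$. Take a finite subgraph containing $*$ and all vertices and edges involved in the relation and its derivation. Add the path $\pi_v$ for each of its vertices $v\ne*$. The resulting graph $\Gamma'$ is finite and satisfies the assumptions of Section 1 with the same chosen edges, and the relation holds in $A(\Gamma')$. The sequences $\bb$ that occur lie in $\BB(\Gamma')$, because every path in $\Gamma'$ is a path in $\Gamma$. By the finite case the relation is trivial.
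\end{proof}

The other two forms of the theorem \cite[Corollaries 4.4 and 4.5]{GRSW} follow at once. Let $\hat e(\bb)$ be the monomial obtained from $\te(\bb)$ by replacing each factor $\te(v,k)$ with the product of the first $k$ edges of $\pi_v$.

\begin{corollary}
As $\bb$ runs over $\BB(\Gamma)$, the classes $\te(\bb)+A_{|\bb|-1}$ form a basis of $\operatorname{gr}A=\bigoplus_iA_i/A_{i-1}$, and the monomials $\hat e(\bb)$ form a basis of $A$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:span} and Theorem \ref{thm:main}, the $\te(\bb)$ with $|\bb|\le i$ form a basis of $A_i$. By Lemma \ref{lem:top}, $\hat e(\bb)\equiv\te(\bb)\pmod{A_{|\bb|-1}}$.
\end{proof}

The proof of Theorem \ref{thm:main} also shows that both inequalities in \eqref{eq:dim} are equalities. With Lemmas \ref{lem:onto} and \ref{lem:red} this gives the following.

\begin{corollary}
If $\Gamma$ is finite, then the reduced words form a basis of $C(\Gamma)$, the map $\varphi$ is injective, and $C(\Gamma)$ is a free left $A(\Gamma)$-module with basis $1,x_*,x_*^2,\dots$.
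\end{corollary}

\end{document}
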